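\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\SL}{\sqrt{L}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\MM}{\mathfrak{M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\begin{document}

\title[Maximal Bochner-Riesz means for elliptic operators]
{A short proof of the maximal Bochner-Riesz bounds for elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B15, 42B25, 47F05}
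\keywords{Maximal Bochner-Riesz means, finite speed of propagation,
restriction estimates, spectral clusters, square functions.}

\begin{abstract}
Chen, Lee, Sikora and Yan derived sharp $L^p$ bounds for the maximal
Bochner-Riesz means of a self-adjoint operator from finite speed of
propagation and a restriction or spectral cluster estimate. We give a short,
self-contained proof of their theorems in full generality. The sharp square
function estimate comes from one factorization of the multiplier and an
integration over the level sets of a weight. No spectral multiplier theorem
and no weighted Littlewood-Paley theory are used.
\end{abstract}

\maketitle

\section{Introduction}

The Bochner-Riesz means on $\RR^n$ are the Fourier multiplier operators with
symbols $(1-|\xi|^2/R^2)_+^\alpha$. Their pointwise convergence is governed by
the supremum over $R>0$. For $p\ge2$ and $\alpha>\max\{n(1/2-1/p)-1/2,0\}$,
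this maximal operator was shown to be bounded on $L^p$ by Carbery \cite{Ca}
when $n=2$, and by Christ \cite{C} when $p\ge 2(n+1)/(n-1)$. Both proofs pass
through a square function of Stein \cite{St}. Christ's range is the one that
the Stein-Tomas theorem supplies through the localization argument of
Fefferman and Stein \cite{F}.

\subsubsection*{The operator setting}
Let $(X,d,\mu)$ be a metric space with a Borel measure. We always assume that
the open balls $B(x,r)$ have positive finite measure $V(x,r)$ and that
$V(x,2r)\le CV(x,r)$. For a non-negative self-adjoint operator $L$ on $L^2(X)$
put
\[
S_R^\alpha(L)=\Big(I-\frac{L}{R^2}\Big)_+^\alpha,\qquad
S_*^\alpha(L)f=\sup_{R>0}|S_R^\alpha(L)f|.
\]
The operator $L$ has \emph{finite speed of propagation} if
\begin{equation}\label{FS}\tag{FS}
\langle\cos(t\SL)f_1,f_2\rangle=0
\quad\text{whenever}\quad \dist(\supp f_1,\supp f_2)>t>0 .
\end{equation}
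Throughout we fix $n>0$ and $1\le p_0<2$, and write
\[
s=p_0',\qquad \sigma=n\Big(\frac1{p_0}-\frac12\Big).
\]
The following three theorems are due to Chen, Lee, Sikora and Yan \cite{CLSY}.
They are maximal versions of results of Chen, Ouhabaz, Sikora and Yan
\cite{COSY}.

\subsubsection*{Restriction estimates}
The first assumes an abstract Stein-Tomas inequality.

\begin{thmA}
Let $V(x,r)\sim r^n$. Assume \eqref{FS}, and assume that
$\|F(\SL)\|_{p_0\to2}\le CR^\sigma\|F(R\,\cdot)\|_2$ for all $R>0$ and all
Borel functions $F$ supported in $[0,R]$. If
\begin{equation}\label{range}
2\le p<p_0'\quad\text{and}\quad \alpha>\max\{\sigma-1/2,\,0\},
\end{equation}
then $S_*^\alpha(L)$ is bounded on $L^p(X)$, and $S_R^\alpha(L)f\to f$ a.e.\
as $R\to\infty$ for every $f\in L^p(X)$.
\end{thmA}

\subsubsection*{Cluster estimates}
The other two allow eigenvalues. Let $\kappa$ be a positive integer and
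$2\le q\le\infty$. The cluster condition of \cite{COSY} asks that
\begin{equation}\label{SC}\tag{${\rm SC}^{q,\kappa}_{p_0}$}
\|F(\SL)\|_{p_0\to2}\le CN^\sigma\|F(N\,\cdot)\|_{N^\kappa,q}
\end{equation}
for all integers $N\ge1$ and all even Borel functions $F$ supported in
$[-N,N]$. Here
\[
\|F\|_{N,q}=\Big(\frac1{2N}\sum_{\ell=1-N}^N\
\sup_{[\frac{\ell-1}N,\frac\ell N)}|F|^q\Big)^{1/q},\qquad
\|F\|_{N,\infty}=\sup|F|.
\]

\begin{thmB}
Let $\mu(X)<\infty$ and $V(x,r)\sim\min(r^n,1)$. Under \eqref{FS} and
$({\rm SC}^{2,1}_{p_0})$, the conclusions of Theorem A hold in the range
\eqref{range}.
\end{thmB}

\begin{thmC}
Let $V(x,r)\sim r^n$. Assume \eqref{FS}, $({\rm SC}^{2,\kappa}_{p_0})$ and,
for some $\nu\ge0$,
\begin{equation}\label{gamma}
\|(1+L)^{-\gamma/2}\|_{p_0'\to2}\le C,\qquad
\gamma=(\kappa-1)\sigma+\kappa\nu .
\end{equation}
Then the conclusions of Theorem A hold for $2\le p<p_0'$ and
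$\alpha>\nu+\max\{\sigma-1/2,0\}$.
\end{thmC}

We prove these results in the more general forms
\cite[Theorems 4.1 and 5.1]{CLSY}; see Theorems \ref{thmST} and \ref{thmSC}.
For applications to compact and asymptotically conic manifolds and to
Schr\"odinger operators, see \cite[Section 6]{CLSY}.

\subsubsection*{Comparison with earlier work}
The proof in \cite{CLSY}, the only one we know of, adapts that of \cite{C}.
The multiplier is cut into thin bumps. Each bump is then decomposed in
frequency, in wave time and in the distance to the singularity, and an almost
orthogonality argument is run over short spectral intervals. The frequencies
are reassembled by a weighted Littlewood-Paley inequality, and the smooth part
of the multiplier is treated with the multiplier theorem of \cite{COSY}.
Similar decompositions underlie the recent sparse bounds of Lin and Yan
\cite{LY} for a fixed $R$.

We decompose the multiplier in wave time only. Each piece is the product of a
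function to which the restriction estimate applies and a rational function
whose square function is computed by the spectral theorem. This replaces the
almost orthogonality argument. Each piece is also exactly local, so the
resulting $L^2$ bound implies its own weighted version, for all frequencies at
once. For this last step we borrow the level set argument known for the area
integral; see Chang, Wilson and Wolff \cite{CWW} and Chanillo and Wheeden
\cite{CW}.

What remains is the maximal function of a smooth approximate identity. Under
Gaussian heat kernel bounds it is dominated by the Hardy-Littlewood maximal
function, and Section \ref{sec4} can be skipped. In general an argument is
needed. The one in \cite[Lemma 3.2]{CLSY} (we refer throughout to the arXiv
version) requires an integrable Mellin transform. By the Riemann-Lebesgue
lemma this forces the multiplier to vanish at the origin, so that argument
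does not cover an approximate identity. Related works treat this term under
additional hypotheses on $e^{-tL}$: contractivity \cite{W}, a maximal
inequality \cite{DK}, or domination by positive operators \cite{Ch}. We need
no such hypothesis. We use the area function as a clock, as in the time change
of a martingale \cite{DS}, and apply the dyadic chaining of Rademacher and
Menshov in the manner of Christ and Kiselev \cite{CK}.

Besides elementary Fourier analysis and the spectral theorem, we use only the
Hardy-Littlewood maximal and Lebesgue differentiation theorems, Marcinkiewicz
interpolation and Khintchine's inequality.

\emph{Organization of the paper.} Section \ref{sec2} turns the restriction
condition into a local estimate. Theorem A is proved in Section \ref{sec3},
apart from the bound for the approximate identity, which occupies Section
\ref{sec4}. Section \ref{sec5} contains the changes needed for Theorems B and
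C.

\medskip
\noindent{\bf List of notation.}\\
$\bullet$ $\av{f}_{p,B}=(\mu(B)^{-1}\int_B|f|^pd\mu)^{1/p}$, with the
essential supremum if $p=\infty$.\\
$\bullet$ $\MM_pf(x)=\sup_{B\ni x}\av f_{p,B}$, the supremum being over balls.\\
$\bullet$ $2B$ is the concentric double of the ball $B$, and $|J|$ is the
length of the interval $J$.\\
$\bullet$ $E_{\SL}$ is the spectral measure of $\SL$.\\
$\bullet$ Constants implicit in $\lesssim$ and $\sim$ never depend on the
parameters $t,T,\tau$ below.

\section{Preliminaries}\label{sec2}

By Fubini's theorem and doubling, for $1\le p<\infty$ and uniformly in $r>0$,
\begin{equation}\label{fub}
\int_X\av{f}_{p,B(x,r)}^p\,d\mu(x)\sim\|f\|_p^p .
\end{equation}
It suffices to prove the maximal bounds for $f\in L^2\cap L^p$. For such $f$
the spectral theorem shows that $R\mapsto S_R^\alpha(L)f$ lies in
$H^a_{\rm loc}((0,\infty);L^2)$ for $1/2<a<\alpha+1/2$. It therefore has a
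version that is continuous in $R$ for a.e.\ $x$. We always use such versions,
so all suprema may be taken over countable sets.

\medskip
\noindent{\bf 2.1. Finite speed of propagation and bump functions.}
Let $T\ge1$. A \emph{$T$-bump} is an even Schwartz function $m$ with
$\supp\widehat m\subset[-T,T]$ and
\begin{equation}\label{size}
|m(\lambda)|\le C_M(1+T|\lambda-1|)^{-M},\qquad \lambda\ge0,\quad M=1,2,\dots
\end{equation}
Our estimates depend on $m$ only through finitely many of the $C_M$.
Multiplication by $\lambda^2$ or by $T(\lambda^2-1)$ preserves $T$-bumps,
uniformly in $T$. Every even Schwartz function with
$\supp\widehat m\subset[-1,1]$ is a $1$-bump.

As in \cite{CGT}, \eqref{FS} and the formula
$m(t\SL)=\frac1{2\pi}\int\widehat m(u)\cos(ut\SL)\,du$ show that $m(t\SL)$
enlarges supports by at most $tT$. In particular,
\begin{equation}\label{local}
m(t\SL)f=m(t\SL)(f\chi_{2B})\quad\text{on } B=B(x,tT).
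\end{equation}

\noindent{\bf 2.2. The restriction condition and a local estimate.}
Let $2\le q\le\infty$. The restriction condition of \cite{COSY} reads
\begin{equation}\label{ST}\tag{${\rm ST}^q_{p_0,2}$}
\|F(\SL)\chi_{B(x,r)}\|_{p_0\to2}\le
CV(x,r)^{\frac12-\frac1{p_0}}(Rr)^\sigma\|F(R\,\cdot)\|_q
\end{equation}
for $x\in X$, $R>0$, $r\ge1/R$ and Borel functions $F$ supported in $[0,R]$.
We use it only through the following property, in which $0<\tau<\infty$: for
every $T$-bump $m$,
\begin{equation}\label{L}\tag{${\rm L}_{T,\tau}$}
\|m(t\SL)\chi_{B(x,2tT)}\|_{p_0\to2}\lesssim
T^{\sigma-\frac1q}\,V(x,tT)^{\frac12-\frac1{p_0}},\qquad x\in X,\ 0<t\le\tau .
\end{equation}
By \eqref{local}, this estimate and its dual give, for $B=B(x,tT)$ and
$t\le\tau$,
\begin{equation}\label{avg}
\av{m(t\SL)f}_{2,B}\lesssim T^{\sigma-\frac1q}\av f_{p_0,2B},\qquad
\av{m(t\SL)f}_{s,B}\lesssim T^{\sigma-\frac1q}\av f_{2,2B}.
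\end{equation}

\begin{lemma}\label{lemST}
Condition \eqref{ST} implies \eqref{L} for all $T\ge1$ and $\tau>0$.
\end{lemma}

\begin{proof}
For $i\ge0$ let $F_i(\lambda)=m(t\lambda)\chi_{[i,i+1)}(tT\lambda)$ and
$D_i=3+|i-T|$. Then $|F_i|\lesssim D_i^{-M}$. Since $(i+1)/T\le D_i$, the
function $F_i$ is supported in $[0,R]$ with $R=D_i/t$, and $F_i(R\,\cdot)$ is
supported in an interval of length at most $1/T$. Thus \eqref{ST} with $r=2tT$
gives
\[
\|F_i(\SL)\chi_{B(x,2tT)}\|_{p_0\to2}\lesssim
V(x,tT)^{\frac12-\frac1{p_0}}(TD_i)^\sigma\,T^{-1/q}D_i^{-M}.
\]
Take $M>\sigma+1$ and sum over $i$.
\end{proof}

\section{Restriction estimate and the maximal bound}\label{sec3}

The hypotheses of Theorem A imply $({\rm ST}^2_{p_0,2})$, because
$r^{-\sigma}\sim V(x,r)^{1/2-1/p_0}$. So Theorem A is contained in the
following statement, which holds on any doubling space.

\begin{thm}\label{thmST}
Assume \eqref{FS} and \eqref{ST}. If $2\le p<s$ and
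$\alpha>\max\{\sigma-1/q,0\}$, then $S_*^\alpha(L)$ is bounded on $L^p(X)$,
and $S_R^\alpha(L)f\to f$ a.e.\ for every $f\in L^p(X)$.
\end{thm}

\noindent{\bf 3.1. Reduction to a square function and an approximate identity.}
Fix a real even Schwartz function $\psi_0$ with
$\supp\widehat{\psi_0}\subset[-\frac12,\frac12]$, normalized so that
$\psi(\lambda)=\lambda^2\psi_0(\lambda)$ satisfies
$\int_0^\infty\psi(u)^2\,du/u=1$. Put
\[
\varphi(\lambda)=\int_\lambda^\infty\psi(u)^2\,\frac{du}u,\qquad
P_t=\varphi(t\SL),\qquad Q_t=\psi(t\SL).
\]
Since $\psi(u)^2/u$ is an odd Schwartz function with Fourier support in
$[-1,1]$, the function $\varphi$ is a $1$-bump. Also $\varphi(0)=1$. For a
$T$-bump $m$ define
\[
\cG_m^\tau f=\Big(\int_0^\tau|t^2L\,m(t\SL)f|^2\,\frac{dt}t\Big)^{1/2}.
\]

\begin{prop}\label{propG}
Assume \eqref{FS} and \eqref{L}. For every $T$-bump $m$ and $2\le p<s$,
\[
\|\cG_m^\tau f\|_p\lesssim T^{\sigma-\frac1q-\frac12}\|f\|_p .
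\]
\end{prop}

\begin{prop}\label{propP}
Assume \eqref{FS} and $({\rm L}_{1,\tau})$. For $2\le p<s$,
\[
\Big\|\sup_{0<t\le\tau}|P_tf|\Big\|_p\lesssim\|f\|_p .
\]
\end{prop}

We first deduce the theorem from these two propositions.

\begin{proof}[Proof of Theorem \ref{thmST}]
The even function
$h(\lambda)=\lambda^{-2}\big((1-\lambda^2)_+^\alpha-\varphi(\lambda)\big)$ is
smooth except at $\pm1$. It can be written as $k(1-\lambda)+k(1+\lambda)$,
where $k(y)$ is the sum of a Schwartz function and of $y_+^\alpha$ times a
$C_c^\infty$ function. Hence
$|\widehat k^{(i)}(u)|\lesssim(1+|u|)^{-\alpha-1-i}$ for each $i\ge0$. Take a
smooth dyadic partition of unity $1=\sum_{j\ge0}\zeta_j$ with
$\supp\zeta_j\subset[-2^j,2^j]$, and set
\[
\widehat{k_j}=\zeta_j\widehat k,\qquad
h_j(\lambda)=k_j(1-\lambda)+k_j(1+\lambda).
\]
Integration by parts gives
$|k_j(y)|+2^{-j}|k_j'(y)|\lesssim2^{-j\alpha}(1+2^j|y|)^{-M}$. Therefore
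\[
m_j=2^{j\alpha}h_j\quad\text{and}\quad
\widetilde m_j=2^{j(\alpha-1)}(2h_j+\lambda h_j')
\]
are $2^j$-bumps, uniformly in $j$, and
$(1-\lambda^2)_+^\alpha=\varphi(\lambda)+\sum_j\lambda^2h_j(\lambda)$ with
uniform convergence.

If $v$ is locally absolutely continuous and $\int_0^\tau|v|^2dt/t<\infty$,
then $\sup_{t\le\tau}|v|^2\le2\int_0^\tau|v|\,|tv'|\,dt/t$. We apply this to
$v(t)=t^2L\,h_j(t\SL)f(x)$ and use the Cauchy-Schwarz inequality to get
\begin{equation}\label{reduce}
\sup_{R\ge1/\tau}|S_R^\alpha(L)f|\le\sup_{t\le\tau}|P_tf|+
\sum_{j\ge0}2^{j(\frac12-\alpha)}
\big(\cG^\tau_{m_j}f+\cG^\tau_{\widetilde m_j}f\big).
\end{equation}
By Lemma \ref{lemST} and the two propositions, the right side has $L^p$ norm
\[
\lesssim\Big(1+\sum_{j\ge0}2^{j(\sigma-\frac1q-\alpha)}\Big)\|f\|_p
\lesssim\|f\|_p.
\]
Letting $\tau\to\infty$ proves the maximal bound.

If $f\in L^2$ has $L$-spectrum in $[0,A]$ and $R^2\ge2A$, the binomial series
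gives
\[
|S_R^\alpha(L)f-f|\lesssim\frac{A}{R^2}\sum_{i\ge1}(2A)^{-i}|L^if|,
\]
and the sum belongs to $L^2$. So $S_R^\alpha(L)f\to f$ a.e.\ on a dense
subspace of $L^2$. The maximal bound on $L^2$ extends this to all of $L^2$,
and the bound on $L^p$ extends it from $L^2\cap L^p$ to $L^p$.
\end{proof}

\noindent{\bf 3.2. The square function estimate.}

\begin{proof}[Proof of Proposition \ref{propG}]
Let $K=T^{\sigma-1/q-1/2}$ and $r_0=(s/2)'$. Since $\MM_{r_0}$ is bounded on
$L^{(p/2)'}$, it suffices by duality to show that
\begin{equation}\label{weighted}
\int_X(\cG_m^\tau f)^2\,w\,d\mu\lesssim K^2\int_X|f|^2\,\MM_{r_0}w\,d\mu,
\qquad w\ge0 .
\end{equation}
Factor
\begin{equation}\label{factor}
\lambda^2m(\lambda)=m^\sharp(\lambda)\,b(\lambda),\qquad
b(\lambda)=\frac{\lambda^2}{1+T^2(\lambda^2-1)^2}.
\end{equation}
Then $m^\sharp=(1+T^2(\lambda^2-1)^2)\,m$ is again a $T$-bump, and the
spectral theorem gives
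\begin{equation}\label{b}
\int_0^\infty\|b(t\SL)f\|_2^2\,\frac{dt}t\le
\frac{\|f\|_2^2}2\int_0^\infty\frac{u\,du}{(1+T^2(u-1)^2)^2}
\lesssim T^{-1}\|f\|_2^2 .
\end{equation}
Put $Hf(x,t)=\av{t^2L\,m(t\SL)f}_{s,B(x,tT)}$. By \eqref{avg} applied to
$m^\sharp$,
\[
Hf(x,t)\lesssim T^{\sigma-1/q}\av{b(t\SL)f}_{2,B(x,2tT)}.
\]
Hence \eqref{fub} and \eqref{b} yield
\begin{equation}\label{H}
\int_0^\tau\!\!\int_X(Hf)^2\,d\mu\,\frac{dt}t\lesssim K^2\|f\|_2^2 .
\end{equation}

Now let $\overline w(x,t)=\av w_{r_0,B(x,2tT)}$ and
$\Omega_\eta=\{\MM_{r_0}w>\eta\}$. If $\overline w(x,t)>\eta$, then
$B(x,2tT)\subset\Omega_\eta$, so $Hf(x,t)=H(f\chi_{\Omega_\eta})(x,t)$ by
\eqref{local}. Using \eqref{fub}, H\"older's inequality, and then \eqref{H}
for $f\chi_{\Omega_\eta}$, we obtain
\begin{align*}
\int_X(\cG_m^\tau f)^2w\,d\mu
&\lesssim\int_0^\tau\!\!\int_X(Hf)^2\,\overline w\,d\mu\,\frac{dt}t
=\int_0^\infty\!\!\iint_{\{\overline w>\eta,\ t\le\tau\}}
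(Hf)^2\,d\mu\,\frac{dt}t\,d\eta\\
&\lesssim K^2\int_0^\infty\|f\chi_{\Omega_\eta}\|_2^2\,d\eta
=K^2\int_X|f|^2\,\MM_{r_0}w\,d\mu .\qedhere
\end{align*}
\end{proof}

\section{Approximate identity and the maximal bound}\label{sec4}

In this section we prove Proposition \ref{propP}, and we assume \eqref{FS} and
$({\rm L}_{1,\tau})$.

\medskip
\noindent{\bf 4.1. Reduction to an area function.}
We begin with the chaining inequality. Given finitely many numbers $a_W$ and
bounded intervals $I_W\subset[0,\infty)$ of positive length, define for each
interval $J$
\begin{equation}\label{Y}
Y_J=\sum_W\frac{|I_W\cap J|}{|I_W|}\,a_W .
\end{equation}
This is additive in $J$ and continuous in the endpoints of $J$. Let $\cD_i$ be
the partition of $[0,\Theta)$ into $2^i$ equal intervals. Expanding
$\theta/\Theta$ in base two gives
\begin{equation}\label{chain}
\sup_{0\le\theta\le\Theta}|Y_{[0,\theta)}|\le
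\sum_{i\ge0}\max_{J\in\cD_i}|Y_J| .
\end{equation}

Let $t_k=4^{-k}\tau$ for $k\ge0$. For each $k$ choose a maximal
$t_k$-separated set of points $z$, and partition $X$ into Borel sets
$U_z\subset B(z,t_k)$. We call $W=U_z\times(t_{k+1},t_k]$ a \emph{box of level
$k$} and put $B_W=B(z,2t_k)$. By doubling, the balls $2B_W$ of a given level
have bounded overlap, and only finitely many of them meet a bounded set. Define
\[
c_W(f)^2=\frac1{\mu(2B_W)}\iint_W|Q_tf|^2\,d\mu\,\frac{dt}t,\qquad
\cA f=\Big(\sum_Wc_W(f)^2\chi_{2B_W}\Big)^{1/2}.
\]

\begin{lemma}\label{lemA}
For $p_0<p<s$ we have $\|\cA f\|_p\lesssim\|f\|_p$.
\end{lemma}

We postpone the proof of the lemma to Section 4.2.

\begin{proof}[Proof of Proposition \ref{propP}]
We have $P_t-P_{t'}=\int_t^{t'}Q_u^2\,du/u$. Thus, for $t_{k+1}<t\le t_k$,
$|P_tf-P_{t_k}f|\lesssim\cG^\tau_mf$ with the $1$-bump $m=\lambda^2\psi_0^2$.
This term is bounded by Proposition \ref{propG}. Also
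$\|P_\tau f\|_p\lesssim\|f\|_p$ by \eqref{fub} and \eqref{avg}. By Lemma
\ref{lemA}, it remains to prove that, uniformly in $k_0$,
\begin{equation}\label{goal}
\|Z\|_p\lesssim\|\cA f\|_p,\qquad Z=\max_{k\le k_0}|P_{t_k}f-P_\tau f| .
\end{equation}

We consider only boxes of level less than $k_0$ with $c_W:=c_W(f)\ne0$. For
$W=U_z\times(t_{k+1},t_k]$ let
\[
a_W=\int_{t_{k+1}}^{t_k}Q_t(\chi_{U_z}Q_tf)\,\frac{dt}t .
\]
Then $a_W$ vanishes outside $B_W$, and $P_{t_k}f-P_\tau f$ is the sum of the
$a_W$ of level less than $k$. Fix exponents $p<p_1<p_2<s$. Since
$|\langle a_W,g\rangle|\lesssim\mu(B_W)\,c_W\,c_W(g)$, we have, for real
$\omega_W$ and bounded $g$ with bounded support,
\[
\Big|\Big\langle\sum_W\omega_Wa_W,g\Big\rangle\Big|\lesssim
\int_X\Big(\sum_W\omega_W^2c_W^2\chi_{B_W}\Big)^{1/2}\cA g\,d\mu .
\]
Lemma \ref{lemA} with exponent $p_2'$ therefore gives
\begin{equation}\label{synth}
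\Big\|\sum_W\omega_Wa_W\Big\|_{p_2}\lesssim
\Big\|\Big(\sum_W\omega_W^2c_W^2\chi_{B_W}\Big)^{1/2}\Big\|_{p_2}.
\end{equation}

We now choose the intervals. Write $W'\prec W$ if $W'$ has smaller level than
$W$ and $2B_{W'}\supset2B_W$. Set
\[
\theta_W=\sum_{W'\prec W}c_{W'}^2,\qquad I_W=[\theta_W,\theta_W+c_W^2),
\]
and define $Y_J(x)$ by \eqref{Y} with the numbers $a_W(x)$. The relation
$\prec$ is transitive, so $I_{W'}$ lies to the left of $I_W$ whenever
$W'\prec W$.

Fix $x$ and consider the boxes with $x\in B_W$. Their intervals lie in
$[0,\cA f(x)^2]$. Any two of these boxes with different levels are related by
$\prec$, because their radii differ by a factor of at least $4$. So their
intervals are ordered by level, and in particular have bounded overlap. It
follows that
\begin{equation}\label{clock}
Z(x)\le\sup_{\theta\le\cA f(x)^2}|Y_{[0,\theta)}(x)|,\qquad
\sum_W|I_W\cap J|\,\chi_{B_W}(x)\lesssim\big|J\cap[0,\cA f(x)^2]\big| .
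\end{equation}

Let $\eta>0$ and $\Theta=\eta^2$. Apply \eqref{synth} with
$\omega_W=|I_W\cap J|/|I_W|$, for which $\omega_W^2c_W^2\le|I_W\cap J|$. By
\eqref{clock}, and since $p_1\ge2$,
\begin{align*}
\sum_{J\in\cD_i}\|Y_J\|_{p_2}^{p_2}
&\lesssim\int_X\sum_{J\in\cD_i}\big|J\cap[0,(\cA f)^2]\big|^{p_2/2}d\mu\\
&\le(2^{-i}\eta^2)^{(p_2-p_1)/2}\int_X\min(\cA f,\eta)^{p_1}d\mu .
\end{align*}
This decays geometrically in $i$, so \eqref{chain} gives
\[
\Big\|\sup_{\theta\le\eta^2}|Y_{[0,\theta)}|\Big\|_{p_2}^{p_2}
\lesssim\eta^{p_2-p_1}\int_X\min(\cA f,\eta)^{p_1}d\mu .
\]
Where $\cA f\le\eta$, the supremum on the left dominates $Z$. By Chebyshev's
inequality,
\[
\mu\{Z>\eta\}\le\mu\{\cA f>\eta\}+\mu\{Z>\eta\ge\cA f\}
\lesssim\eta^{-p_1}\int_X\min(\cA f,\eta)^{p_1}d\mu .
\]
Multiply by $\eta^{p-1}$ and integrate over $\eta>0$. As $p<p_1$, the result
is \eqref{goal}.
\end{proof}

\noindent{\bf 4.2. Bounds for the area function.}
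Estimates of this kind are well known. For $p<2$ we use the
Calder\'on-Zygmund method of Duong and McIntosh \cite{DM} and Blunck and
Kunstmann \cite{BK}, which is brief here because our operators have no tails.

\begin{proof}[Proof of Lemma \ref{lemA}]
We have $\|\cA f\|_2^2=\int_0^\tau\|Q_tf\|_2^2\,dt/t\le\|f\|_2^2$. For
$w\ge0$, the definition of $\cA$ gives
$\int(\cA f)^2w\,d\mu\le\int(\cG^\tau_{\psi_0}f)^2\,\MM_1w\,d\mu$. So the case
$2\le p<s$ follows from Proposition \ref{propG}. By interpolation it now
suffices to show that $\cA$ is of weak type $(p_0,p_0)$.

Let $f\in L^{p_0}\cap L^2$ and $\eta>0$. The open set
$\Omega=\{\MM_{p_0}f>\eta\}$ has measure
$\lesssim\eta^{-p_0}\|f\|_{p_0}^{p_0}$, so we may assume $\Omega\ne X$. Put
$\rho(y)=\dist(y,\Omega^c)$. If $2B_W$ meets $\Omega^c$, then $\rho(y)<20t$
for all $(y,t)\in W$. This gives the first inequality in
\begin{equation}\label{tree}
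\int_{\Omega^c}(\cA f)^2d\mu\le
\int_0^\tau\!\!\int_{\{\rho<20t\}}|Q_tf|^2\,d\mu\,\frac{dt}t
\lesssim\eta^{2-p_0}\|f\|_{p_0}^{p_0},
\end{equation}
and the weak type bound will follow from the second.

For $j\in\mathbb Z$ let $f_j=f\chi_{\{30\cdot2^j\le\rho<60\cdot2^j\}}$.
Suppose $2^j\le t\le\tau$. If $f_j$ does not vanish on $B(x,2t)$, then
$B(x,62t)$ meets $\Omega^c$. Hence $\av{f_j}_{p_0,B(x,2t)}\lesssim\eta$ for
every $x$. By \eqref{fub} and \eqref{avg}, every $1$-bump $m$ satisfies
\begin{equation}\label{layer}
\|m(t\SL)f_j\|_2^2\lesssim\int_X\av{f_j}_{p_0,B(x,2t)}^2\,d\mu(x)
\lesssim\eta^{2-p_0}\|f_j\|_{p_0}^{p_0}.
\end{equation}
Set $g=f\chi_{\Omega^c}+\sum_{2^j\le\tau}P_{2^j}f_j$. We have $|f|\le\eta$
a.e.\ on $\Omega^c$. The functions $P_{2^j}f_j$ are supported in the sets
$\{29\cdot2^j\le\rho\le61\cdot2^j\}$, which have bounded overlap. So
\eqref{layer} gives $\|g\|_2^2\lesssim\eta^{2-p_0}\|f\|_{p_0}^{p_0}$, which
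bounds the contribution of $g$ to \eqref{tree}.

On $\{\rho<20t\}$, both $Q_tf_j$ and $Q_tP_{2^j}f_j$ vanish when $2^j>t$. On
this set, therefore,
\[
Q_t(f-g)=\sum_{2^j\le t}(I-P_{2^j})Q_tf_j .
\]
Since $|1-\varphi(\lambda)|\lesssim\lambda^2$, the $j$-th term has $L^2$ norm
$\lesssim(2^j/t)^2\|t^2LQ_tf_j\|_2$. By the Cauchy-Schwarz inequality and
\eqref{layer} with $m=\lambda^2\psi$, the contribution of $f-g$ to
\eqref{tree} is
\[
\lesssim\eta^{2-p_0}\int_0^\tau\sum_{2^j\le t}\Big(\frac{2^j}t\Big)^2
\|f_j\|_{p_0}^{p_0}\,\frac{dt}t\lesssim\eta^{2-p_0}\|f\|_{p_0}^{p_0}.\qedhere
\]
\end{proof}

The proofs of Theorem \ref{thmST} and Theorem A are now complete.

\section{Cluster estimate and the maximal bound}\label{sec5}

The next theorem with $q=2$ contains Theorem C. It also contains Theorem B:
when $\mu(X)<\infty$, H\"older's inequality gives \eqref{gamma} with
$\kappa=1$ and $\nu=0$.

\begin{thm}\label{thmSC}
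Let $V(x,r)\le Cr^n$. Assume \eqref{FS}, \eqref{SC} and \eqref{gamma}. Then
the conclusions of Theorem \ref{thmST} hold for $2\le p<s$ and
$\alpha>\beta:=\max\{\nu+\sigma-1/q,0\}$.
\end{thm}

The following lemma takes the place of Lemma \ref{lemST}.

\begin{lemma}\label{lemSC}
Assume \eqref{SC}. If a Borel function $m$ satisfies \eqref{size}, then
\[
\|m(t\SL)\|_{p_0\to2}\lesssim t^{-\sigma}(T^{-1}+t^\kappa)^{1/q},
\qquad 0<t\le1 .
\]
If also $V(x,r)\le Cr^n$, then \eqref{L} holds with $\tau=T^{-1/\kappa}$.
\end{lemma}

\begin{proof}
Take $F_i$ and $D_i$ as in Lemma \ref{lemST}, extend $F_i$ evenly, and let
$N=\lceil D_i/t\rceil$. The function $F_i(N\,\cdot)$ is supported in two
intervals of length at most $1/T$. These meet $O(N^\kappa/T+1)$ of the
intervals in the definition of $\|\cdot\|_{N^\kappa,q}$. Hence
\[
\|F_i(\SL)\|_{p_0\to2}\lesssim N^\sigma(T^{-1}+N^{-\kappa})^{1/q}D_i^{-M}
\lesssim t^{-\sigma}(T^{-1}+t^\kappa)^{1/q}D_i^{\sigma-M},
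\]
and we sum over $i$. The second assertion follows because
$t^{-\sigma}\lesssim T^\sigma V(x,tT)^{1/2-1/p_0}$.
\end{proof}

To prove Theorem \ref{thmSC} we bound the suprema over $R\ge1$ and over
$R\le1$ separately. Convergence a.e.\ then follows as in Section 3.1.

\medskip
\noindent{\bf 5.1. The range $R\ge1$.}
We use \eqref{reduce} with $\tau=1$. By Lemma \ref{lemSC}, Proposition
\ref{propP} bounds the first term. It is thus enough to show that every
$T$-bump $m$ satisfies
\begin{equation}\label{GSC}
\|\cG_m^1f\|_p\lesssim T^{\beta-1/2}\|f\|_p .
\end{equation}
Lemma \ref{lemSC} and Proposition \ref{propG} handle the part
$t\le T^{-1/\kappa}$ of the integral. Let $\cG'f$ be the square function over
the remaining range $1\le t^{-\kappa}\le T$. With $g=(1+L)^{-\gamma/2}f$, the
factorization \eqref{factor} reads
\[
t^2L\,m(t\SL)f=t^{-\gamma}\big[(t^2+t^2L)^{\gamma/2}m^\sharp(t\SL)\big]\,
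b(t\SL)g .
\]
The function $(t^2+\lambda^2)^{\gamma/2}m^\sharp(\lambda)$ satisfies
\eqref{size} uniformly in $t\le1$. By the dual of Lemma \ref{lemSC}, and since
$\sigma+\gamma=\kappa(\sigma+\nu)$,
\[
\|t^2L\,m(t\SL)f\|_s\lesssim t^{-\kappa(\sigma+\nu-1/q)}\|b(t\SL)g\|_2
\le T^\beta\|b(t\SL)g\|_2 .
\]
Minkowski's inequality, \eqref{b} and \eqref{gamma} now give
$\|\cG'f\|_s\lesssim T^{\beta-1/2}\|f\|_s$. Since $m^\sharp$ is bounded,
\eqref{b} also gives $\|\cG'f\|_2\lesssim T^{-1/2}\|f\|_2$. Interpolation
proves \eqref{GSC}.

\medskip
\noindent{\bf 5.2. The range $R\le1$.}
Let $\Pi=E_{\SL}[0,1]$. This projection maps $L^{p_0}$ to $L^2$ by \eqref{SC},
and $L^s$ to $L^2$ by \eqref{gamma}. By duality and H\"older's inequality,
\begin{equation}\label{Pi}
\|\Pi g\|_{p_0}+\|\Pi g\|_s\lesssim\|g\|_2,\qquad
\|\Pi f\|_2\lesssim\|f\|_p .
\end{equation}
For $R\le1$ the function $(1-\lambda^2/R^2)_+^\alpha$ decreases from $1$ to
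$0$ on $[0,1]$. So $S_R^\alpha(L)f$ is an average of the functions
$E_{\SL}[0,u]f$, $0\le u\le1$, whose increments are orthogonal. It therefore
suffices to prove that
\begin{equation}\label{orth}
\Big\|\max_k|a_1+\dots+a_k|\Big\|_p\lesssim1
\end{equation}
for every finite orthogonal sequence of nonzero functions $a_k$ in the range
of $\Pi$ with $\sum\|a_k\|_2^2=1$.

Divide $[0,1)$ into consecutive intervals $I_k$ of length $\|a_k\|_2^2$, and
use \eqref{Y} and \eqref{chain} with $\Theta=1$. The maximum in \eqref{orth}
is at most $\sum_iZ_i$, where $Z_i=\max_{J\in\cD_i}|Y_J|$. By orthogonality,
$\|Y_J\|_2^2\le|J|$, and $\|\sum_{J\in\cD_i}\pm Y_J\|_2\le1$ for all choices
of signs. Hence \eqref{Pi} and Khintchine's inequality give
\[
\|Z_i\|_s\lesssim2^{i(\frac1s-\frac12)},\qquad
\|Z_i\|_{p_0}\le\Big\|\Big(\sum_{J\in\cD_i}|Y_J|^2\Big)^{1/2}\Big\|_{p_0}
\lesssim1 .
\]
Since $p_0<p<s$, H\"older's inequality shows that $\|Z_i\|_p$ decays
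geometrically in $i$. This proves \eqref{orth}, and with it Theorem
\ref{thmSC}. \qed

\end{document}
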